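\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathtools,geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathcal T}
\newcommand{\MM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\kX}{k[\![X]\!]}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\IBr}{IBr}
\DeclareMathOperator{\silt}{\mathbf{silt}}
\DeclareMathOperator{\tilt}{\mathbf{tilt}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\theoremstyle{plain}
\newtheorem{lemma}[defi]{Lemma}
\newtheorem{corollary}[defi]{Corollary}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{mainthm}{Theorem}
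\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{remark}
\newtheorem*{setup}{Set-up}

\title[Silting complexes over weighted surface algebras]{Silting complexes over generalised weighted surface algebras and tame blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the silting poset of a generalised weighted surface algebra is determined by its Brauer graph, the set $\TT\times\MM$ and, if this set is non-empty, the scalars attached to $\MM$. Here $\TT$ is the set of triangles carrying quaternion relations and $\MM$ is the set of vertices of multiplicity one. In particular, if all multiplicities are at least two, then the poset is that of the Brauer graph algebra of the same graph. This holds over any field and strengthens a theorem of Eisele. For graphs without loops we prove a converse: outside a few small cases, the pre-silting complexes with their terms and their order determine $\TT\times \MM$. As an application we show that exactly four posets occur as tilting posets of tame blocks of finite groups.
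\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The basic \emph{silting complexes} \cite{KV} over a finite-dimensional algebra $\Lambda$ form a poset $\silt\Lambda$, whose Hasse diagram records their mutations \cite{AI}. This poset can rarely be computed, so it is useful to know when two algebras share it. For two-term complexes one may factor out any central element of the radical \cite{EJR}. For complexes of arbitrary length, Eisele \cite{Ei} showed that two algebras have the same silting poset if they are reductions of one ring with respect to two $\kX$-order structures.

Eisele applied this to \emph{generalised weighted surface algebras}, a class containing Brauer graph algebras and modelled on the weighted surface algebras of Erdmann and Skowro\'nski \cite{ES1}. Such an algebra is built from a Brauer graph $G$. Each vertex $p$, of valency $n_p$, carries a multiplicity $m_p$ and a scalar $c_p$. A set $\TT$ of triangular faces carries quaternion relations, and the relations of the faces of length one may be deformed as well. By \cite[Theorem~6.6]{Ei}, if all other data are fixed, then the silting poset is independent of the multiplicities as long as these are large enough. They must all be at least two. At a vertex involved in a quaternion relation one needs at least $m_p\geq 1+3/n_p$, and $m_p\geq 5$ if $n_p=1$. Some restriction is unavoidable, as the two-term complexes over algebras of semi-dihedral type show \cite{EJR}.

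In this paper we treat all multiplicities, and we also let the relations vary. We consider all finite-dimensional algebras given by the presentation in Definition~\ref{def algebra}, and we put $\MM=\{p \mid m_p=1\}$. We write $\Lambda\sim\Lambda'$ if there is a bijection between the pre-silting complexes over $\Lambda$ and $\Lambda'$ which preserves their terms, their order and the property of being silting (Definition~\ref{def corr}). This implies $\silt\Lambda\cong\silt\Lambda'$.

\begin{mainthm}[Silting bijections]\label{thm A}
Let $k$ be a field, and let $\Lambda$ and $\Lambda'$ be finite-dimensional algebras as in Definition~\ref{def algebra} with the same Brauer graph $G$. Assume that
\[
\TT\times\MM=\TT'\times\MM'.
\]
If this set is non-empty, assume also that $c_p=c'_p$ for $p\in\MM$. Then $\Lambda\sim\Lambda'$.

If $k$ is algebraically closed, then the assumption on the scalars can be dropped, except possibly when $\TT$ is a triangulation of the sphere with four vertices, all of multiplicity one.
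\end{mainthm}

Thus multiplicities $\geq 2$ can be changed freely, whatever the valencies and whatever the other multiplicities. Deformations at faces of length one, including socle deformations, never matter. If $\MM=\emptyset$, then even the quaternion relations do not matter, and $\silt\Lambda$ is the tilting poset of the multiplicity-free Brauer graph algebra of $G$.

The set $\TT\times\MM$ cannot be replaced by a coarser invariant. The term \emph{hyperbolic} in the next theorem refers to a numerical condition (Definition~\ref{def hyperbolic}) which holds automatically unless $G$ is a plane graph with at most six edges.

\begin{mainthm}[Converse]\label{thm B}
Let $\Lambda$ and $\Lambda'$ be hyperbolic, with the same Brauer graph $G$, and assume that $G$ has no loops. If $\Lambda\sim\Lambda'$, then $\TT\times\MM=\TT'\times\MM'$.
\end{mainthm}

For blocks of finite groups, \cite[Theorem~B]{Ei} compares blocks whose defect groups are of the same type. It leaves out semi-dihedral defect groups, as well as quaternion blocks with two simple modules. Theorem~\ref{thm A} covers these cases and also compares different types. This leads to a classification.

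\begin{mainthm}[Tilting posets of tame blocks]\label{thm C}
Let $k$ be algebraically closed of characteristic two. Let $B$ and $B'$ be blocks of finite groups over $k$, each with dihedral, semi-dihedral or quaternion defect groups of any order. Then $\tilt B\cong\tilt B'$ if and only if either
\begin{enumerate}
\item $|\IBr(B)|=|\IBr(B')|\leq 2$, or
\item $|\IBr(B)|=|\IBr(B')|=3$, and both or neither of the blocks have semi-dihedral defect groups.
\end{enumerate}
\end{mainthm}

The proof of Theorem~\ref{thm A} follows Eisele's strategy of passing through orders, with two additions. First, we construct orders in which a single vertex or face is perturbed. They are controlled by weights on the corners of $G$, whose existence comes from Euler's formula, and this removes the bounds on the multiplicities. Second, we reduce an order modulo a central \emph{zero divisor}. This removes the quaternion relations.

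Some questions remain open. We do not prove the converse for triangles with a repeated vertex, and we do not decide whether the scalars matter in the exceptional case of Theorem~\ref{thm A}. The definition in \cite{Ei} also permits additional zero relations. They are redundant in the hyperbolic case, and we do not treat the small algebras in which they are not. We make no claims about derived Picard groups.

\subsection*{Relation to other work}
Lifting of tilting complexes goes back to Rickard \cite{Ri}. General base change theorems for silting posets are due to Gnedin \cite{Gn2} and Fushimi \cite{Fu}. They concern a commutative base, whereas Proposition~\ref{prop reduction} allows a twist by an automorphism. A version for normal regular elements, as in part (a) of that proposition, was announced in \cite{Gn2}. The case of Brauer graph algebras (Proposition~\ref{prop bga}) is attributed to Gnedin in \cite{Ei}, and its two-term version is in \cite{AAC}. We include proofs of these two statements because we need them. Part (b) of Proposition~\ref{prop reduction} is modelled on the exact zero divisors of \cite{HS}, and we apply it to a version of the order in \cite[Definition~5.4]{Ei}. For algebras presented with zero relations, bases as in Proposition~\ref{prop basis} were found in \cite{ES1,ES2,Ei}. Quaternion blocks have recently been classified up to Morita equivalence \cite{EEKLS}. We do not need this, since the scalars determined there do not affect the poset.

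\subsection*{Conventions}
Modules are left modules. Paths and maps are composed from left to right, so $\Hom(P_i,P_j)=e_i\Lambda e_j$ for $P_i=\Lambda e_i$. Ideals in completed path algebras are closed. A \emph{complex} is a bounded complex of finitely generated projective modules, considered up to homotopy. An \emph{order} is a $\kX$-algebra which is free of finite rank as a $\kX$-module.

\section{Preliminaries}

Let $E$ be a finite-dimensional $k$-algebra or an order. For complexes $U,V$ over $E$ write $U\geq V$ if $\Hom(U,V[i])=0$ for all $i>0$. A complex $U$ is \emph{pre-silting} if $U\geq U$, and \emph{silting} if moreover $E\in\operatorname{thick}(U)$. By the \emph{terms} of a complex we mean those of its minimal representative.

\begin{defi}\label{def corr}
Suppose that the indecomposable projective modules over $E$ and $E'$ are indexed by the same set. A \emph{silting correspondence} is a bijection between the isomorphism classes of pre-silting complexes over $E$ and over $E'$ which, together with its inverse, preserves terms, direct sums, shifts, the relation $\geq$ and silting complexes. We write $E\sim E'$ if one exists.
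\end{defi}

For an automorphism $\sigma$ and a bimodule $N$, let ${}_\sigma N$ denote $N$ with the left action twisted by $\sigma$.

\begin{prop}\label{prop reduction}
Let $E$ be an order, let $\sigma$ be a $k$-algebra automorphism of $E$ with $\sigma^2=\mathrm{id}$, let $w\in\rad E$ with $\sigma(w)=\pm w$, and put $\bar E=E/(w)$. Assume that either
\begin{enumerate}
\item[(a)] $w$ is not a zero divisor and $wa=\sigma(a)w$ for all $a\in E$, or
\item[(b)] $w$ is central and $\ann(w)\cong{}_\sigma\bar E$ as $E$-bimodules.
\end{enumerate}
If $\sigma$ fixes the isomorphism class of every pre-silting complex over $E$ and over $\bar E$, then $U\mapsto\bar U=\bar E\otimes_EU$ is a silting correspondence.
\end{prop}
\begin{proof}
Given complexes $U,V$ over $E$ and a bimodule $N$, let $H^i(N)$ be the $i$-th cohomology of $\Hom^\bullet_E(U,N\otimes_EV)$. It vanishes for large $i$, and short exact sequences of bimodules give long exact sequences. We have $H^i({}_\sigma N)\cong H^i(N)$ if $U$ is pre-silting, and also if $\bar U$ is pre-silting and $N$ is an $\bar E$-bimodule.

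\emph{Step 1. If $U$ is pre-silting and $U\geq V$, then $\bar U\geq\bar V$ and $\Hom(U,V)\to\Hom(\bar U,\bar V)$ is onto.}
It suffices to show that $H^i(wE)=0$ for $i>0$. In case (a) this follows from $wE\cong{}_\sigma E$. In case (b) we have, for $i>0$,
\[
H^i(wE)\cong H^{i+1}(\ann(w))\cong H^{i+1}(\bar E)\cong H^{i+2}(wE),
\]
and the claim follows from the vanishing in large degrees.

\emph{Step 2. If $\bar U$ is pre-silting and $\bar U\geq\bar V$, then $U\geq V$.}
Let $i>0$. In case (a) each $w^nE/w^{n+1}E$ is isomorphic to $\bar E$ or ${}_\sigma\bar E$. So an $i$-cocycle is a coboundary modulo every power of $w$, and hence a coboundary. In case (b) both $H^i(E)\to H^i(wE)$ and $H^i(wE)\to H^i(E)$ are onto. Their composite is multiplication by $w$, so $H^i(E)=0$ by Nakayama's lemma.

\emph{Step 3. Every pre-silting complex over $\bar E$ lifts to a complex over $E$.}
Lift its terms, and lift its differential to a map $d$ of degree one. In case (a), suppose that $d^2$ has entries in $w^nE$. It defines a $2$-cocycle with coefficients in $w^nE/w^{n+1}E$, which is a coboundary. After changing $d$ by a map with entries in $w^nE$, the entries of $d^2$ therefore lie in $w^{n+1}E$.

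In case (b), suppose that $d^2=w^nu$ and $w[d,u]=0$, where the bracket is the graded commutator. This holds for $n=1$. Since $[d,[d,u]]=[d^2,u]=0$, the map $[d,u]$ is a $3$-cocycle with coefficients in $\ann(w)$, and so it is a coboundary. Changing $u$ by a map with entries in $\ann(w)$, we may assume that $[d,u]=0$. Now $u$ is a $2$-cocycle modulo $w$, so $u=[d,h]+wu_1$ for some $h$ and $u_1$. Put $d'=d-w^nh$ and $u'=u_1+w^{n-1}h^2$. Then $d'^2=w^{n+1}u'$ and
\[
w[d',u']=\big[d-w^nh,\ u-[d,h]+w^nh^2\big]=0,
\]
because $[d^2,h]=-w^n[h,u]$ and $[d,h^2]=-[h,[d,h]]$. In both cases the successive corrections converge to a differential.

\emph{Step 4.} By Steps 1--3, reduction maps the pre-silting complexes over $E$ onto those over $\bar E$, and it preserves and reflects $\geq$. If $\bar U\cong\bar V$, then $U\geq V$, so the isomorphism lifts. A lift is an isomorphism of minimal complexes because $w\in\rad E$.

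Reduction clearly preserves silting complexes. Conversely, let $\bar U$ be silting. Choose a shift $V_0$ of $E$ with $U\geq V_0$, and form triangles $V_{j+1}\to U_j\to V_j\to V_{j+1}[1]$ from right $\add U$-approximations. Then $U\geq V_j$ for all $j$, so by Step 1 the approximations reduce to right $\add\bar U$-approximations. As $\bar U$ is silting, $\bar V_j\in\add\bar U$ for some $j$ \cite[Proposition~2.23]{AI}. Then $V_j$ is pre-silting by Step 2, and $V_j\in\add U$ by the bijection just proved. Hence $E\in\operatorname{thick}(U)$.
\end{proof}

Taking $\sigma=\mathrm{id}$ in (a) gives the principle of \cite[Corollary~6.5]{Ei}.

\begin{corollary}\label{cor exchange}
Let $\Gamma$ be an order, and let $h\in\rad\Gamma$ be central with $\dim_k\Gamma/h\Gamma<\infty$. Then $\Gamma/X\Gamma\sim\Gamma\sim\Gamma/h\Gamma$.
\end{corollary}
\begin{proof}
Multiplication by $h$ has torsion cokernel, and is therefore injective.
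\end{proof}

\begin{lemma}\label{lemma signs}
Suppose that $E$ is a quotient of $\widehat{kQ}$ or $\widehat{k[x]Q}$ by relations which are homogeneous for some assignment of integer degrees to the arrows and to $x$. Then the automorphism $(-1)^{\deg}$ fixes the isomorphism class of every pre-silting complex over $E$.
\end{lemma}
\begin{proof}
First let $k$ be algebraically closed. Over a finite-dimensional algebra, a complex $U$ with $\Hom(U,U[1])=0$ has an open orbit in the variety of differentials on its terms. So there are finitely many pre-silting complexes with given terms. By Corollary~\ref{cor exchange} the same is true over an order. The grading makes $k^\times$ act on each of these finite sets, and the action is trivial because $k^\times$ is divisible.

For general $k$, extend scalars to $\bar k$ and complete. Pre-silting complexes which become isomorphic were isomorphic already, by the Noether--Deuring theorem. For an order one applies that theorem modulo $X$ and uses Corollary~\ref{cor exchange}.
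\end{proof}

\section{Generalised weighted surface algebras}

\begin{setup}
Let $Q$ be a finite connected quiver in which two arrows start and two arrows end at every vertex. We assume $|Q_0|\geq2$, since the pre-silting complexes over a local algebra are just the shifts of free modules. Let $\bar\alpha$ be the other arrow with the same source as $\alpha$. Let $f$ be a permutation of $Q_1$ such that $\alpha f(\alpha)$ is always a path, and put $g(\alpha)=\overline{f(\alpha)}$. Note that $g^{-1}(\bar\alpha)=f^{-1}(\alpha)$. We call $\alpha f(\alpha)$ an \emph{$f$-turn} and $\alpha g(\alpha)$ a \emph{$g$-turn}. A path without $f$-turns is a \emph{$g$-path}.

The pair $(Q,f)$ defines a Brauer graph $G$ on a closed oriented surface. Its \emph{edges} are the elements of $Q_0$, its \emph{vertices} are the $g$-orbits, and its \emph{faces} are the $f$-orbits. Each arrow is thus a corner of a face at a vertex. From now on ``vertex'' refers to the set $G_0$ of vertices of $G$, and $n_p=|p|$. Faces of length three and one are called \emph{triangles} and \emph{monogons}. We fix
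\begin{enumerate}
\item $m_p\in\Z_{>0}$ and $c_p\in k^\times$ for each vertex $p$;
\item a set $\TT$ of triangles, all of whose vertices satisfy $m_pn_p\geq2$;
\item $t_\eta\in\{0,1\}$ and $v_\eta\in k$ for each monogon $\eta$. We call $\eta$ \emph{deformed} if $(t_\eta,v_\eta)\neq(0,0)$.
\end{enumerate}
\end{setup}

For $\alpha\in p$, let $C_\alpha$ and $D_\alpha$ be the initial segments of $\alpha g(\alpha)g^2(\alpha)\cdots$ of lengths $n_p$ and $n_p-1$. Put
\[
A_\alpha=c_pC_\alpha^{m_p-1}D_\alpha,\qquad B_\alpha=A_\alpha\, g^{-1}(\alpha)=\alpha A_{g(\alpha)}.
\]
Set $R_\alpha=A_{\bar\alpha}$ if the face of $\alpha$ lies in $\TT$, set $R_\eta=t_\eta A_{\bar\eta}+v_\eta B_{\bar\eta}$ for a monogon $\eta$, and set $R_\alpha=0$ otherwise.

\begin{defi}\label{def algebra}
The algebra attached to these data is
\[
\Lambda=\widehat{kQ}\big/\big(\alpha f(\alpha)-R_\alpha,\ B_\alpha-B_{\bar\alpha}\ \big|\ \alpha\in Q_1\big).
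\]
If all $R_\alpha$ vanish, then $\Lambda$ is a \emph{Brauer graph algebra}.
\end{defi}

This is the algebra $\Lambda(Q,f,m_\bullet,c_\bullet,t_\bullet,\emptyset)$ of \cite[Definition~3.2]{Ei}, with the scalars absorbed into $A_\alpha$ and $B_\alpha$. The \emph{standard paths} are the $e_i$, the $g$-paths around $p$ of positive length less than $m_pn_p$, and one element of each pair $\{B_\alpha,B_{\bar\alpha}\}$. There are $\sum_pm_pn_p^2$ of them, and they form a basis of the Brauer graph algebra.

We call a vertex $p$ \emph{folded} if $p=\{\alpha\}$ and the face of $\alpha$ lies in $\TT$. This face is then a self-folded triangle, and $m_p\geq 2$.

\subsection{Weights}
A \emph{weight} is a function $\omega\colon Q_1\to\mathbb R_{\geq0}$. We extend it additively to paths, vertices and faces.

\begin{defi}\label{def hyperbolic}
The \emph{capacity} $\kappa(F)$ of a face $F$ is $1$ if $F\in\TT$, it is $1/3$ if $F$ is a deformed monogon, and it is $\infty$ otherwise. Let $\kappa(G)$ be the sum of all capacities. We call $\Lambda$ \emph{hyperbolic} if $\sum_p1/m_p<\kappa(G)$.
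\end{defi}

For $S\subseteq G_0$, let $N(S)$ be the set of faces with a corner at a vertex in $S$.

\begin{lemma}\label{lemma euler}
\begin{enumerate}
\item Suppose that $S\neq\emptyset$, that $\kappa(N(S))<\infty$, and that some face is not in $N(S)$. Then $|N(S)\cap\TT|\geq|S|$, with equality only if all vertices in $S$ are folded.
\item If $\kappa(G)<\infty$ and $|\TT|<|G_0|$, then $G$ is a plane graph with valencies $(3,1)$, $(2,2,2)$ or $(4,1,1)$. In the first case its faces are a triangle and a monogon. In the other two cases they are two triangles.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider a connected oriented surface glued from $\tau$ triangles and $o$ monogons, with $s$ interior vertices, $b$ boundary edges and Euler characteristic $\chi$. Counting cells gives
\begin{equation}\label{eq euler}
\tau=2s+b+o-2\chi .
\end{equation}
For (1), glue the faces in $N(S)$ along the edges which have an end in $S$. The vertices in $S$ become interior, and every component contains one. No component is closed, since $G$ is connected. Each component therefore has $\tau\geq2s-1\geq s$, and $\tau=s$ only for a single self-folded triangle.

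In (2) we have $b=0$ and $s=|G_0|$, and $\tau\geq1$ because $|Q_0|\geq 2$. So $\tau<s$ forces $\chi=2$ and $(s,o,\tau)\in\{(2,1,1),(3,0,2)\}$. In the second case the two triangles share either three edges or one.
\end{proof}

Formula \eqref{eq euler} also shows that a non-hyperbolic algebra has $\chi=2$ and $s+4o/3\leq4$, so that $G$ has $3s+2o-6\leq6$ edges.

\begin{lemma}\label{lemma weights}
In each of the following cases there is a weight $\omega$ with $\omega(F)\leq\kappa(F)$ for all faces $F$ and with the stated properties.
\begin{enumerate}
\item If $\Lambda$ is hyperbolic: $\omega$ is positive, $\omega(q)=1/m_q$ for all $q$, and $\omega(F)<\kappa(F)$ for all $F$.
\item If $\eta$ is a deformed monogon and $\sum_q1/m_q\leq\kappa(G)-1/3$: $\omega(q)=1/m_q$ for all $q$, and $\omega$ vanishes precisely on $\eta$.
\item If $p$ is a vertex and $1+\sum_{q\neq p}1/m_q\leq\kappa(G)$: $\omega(p)=1$, and $\omega(q)=1/m_q$ for $q\neq p$. Moreover $\omega$ is positive, except that for folded $p$ it vanishes on the other two corners of the triangle at $p$.
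\end{enumerate}
\end{lemma}
\begin{proof}
By the max-flow min-cut theorem, there is a weight with prescribed values $\omega(q)=d_q>0$ and with $\omega(F)\leq\kappa(F)$ if and only if
\begin{equation}\label{eq hall}
\textstyle\sum_{q\in S}d_q\leq\kappa(N(S))\qquad\text{for all non-empty $S\subseteq G_0$.}
\end{equation}
If \eqref{eq hall} is strict for all $S\neq G_0$, then $\omega$ can be chosen positive. Indeed, one may first put a small constant on every corner, which for $S=G_0$ lowers both sides equally. If \eqref{eq hall} is strict for $S=G_0$ too, then one may also lower the capacities slightly.

In (2) we apply this after deleting $\eta$. In (3), if $p$ is folded, we give its corner weight $1$ and delete $p$ and its triangle $\Delta$. The condition for a set $S$ with $\Delta\in N(S)$ then becomes \eqref{eq hall} for $S\cup\{p\}$, and such a set contains a vertex which is not folded.

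In all cases the condition for the set of all vertices is the hypothesis. It implies strict inequality for the proper subsets which meet every face. For the remaining subsets strict inequality follows from Lemma~\ref{lemma euler}(1), since $d_q\leq1$ for all $q$ and $1/m_q\leq1/2$ for folded $q$.
\end{proof}

\subsection{Perturbations}
We now modify the presentation over $\widehat{k[X]Q}$, the completion of $k[X]Q$ at $(X,Q_1)$. To \emph{perturb a vertex} $p$ is to choose $j\geq0$ and to replace $c_pC_\alpha^{m_p-1}$ by $c_pC_\alpha^{m_p-1}+XC_\alpha^j$ in $A_\alpha$ and $B_\alpha$, for all $\alpha\in p$. To \emph{perturb a monogon} $\eta$ at the edge $i$ is to add $Xe_i$ to $R_\eta$. A \emph{perturbation} of $\Lambda$ is the algebra obtained by perturbing some vertices and monogons, possibly none.

If $\Lambda$ is hyperbolic, we fix a weight $\nu$ as in Lemma~\ref{lemma weights}(1) and put $\nu(X)=3$. For an element $h$ of $\widehat{k[X]Q}$, let $\nu(h)$ be the least $\nu$-weight of a monomial in $h$. The monomials of that weight make up the \emph{initial form} of $h$. Note that $\nu(B_\alpha)=1$ and $\nu(R_\alpha)>\nu(\alpha f(\alpha))$, and that only finitely many monomials have weight below a given bound.

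\begin{prop}\label{prop basis}
Let $\Lambda$ be hyperbolic. Every perturbation $\Gamma$ of $\Lambda$ is an order with $\Gamma/X\Gamma=\Lambda$, and the standard paths form a $\kX$-basis of it. In $\Lambda$, every path $\pi$ is a linear combination of standard paths of $\nu$-weight at least $\nu(\pi)$.
\end{prop}
\begin{proof}
The initial forms of the relations are the relations of the Brauer graph algebra. It suffices to show that they generate the ideal of all initial forms of elements of the defining ideal. We do this by lifting syzygies.

Let $K$ be the projective $k[X]Q$-bimodule with a generator $[\alpha]$ of weight $\nu(\alpha f(\alpha))$ for each arrow, and a generator $\langle\alpha\rangle=-\langle\bar\alpha\rangle$ of weight $1$ for each edge. Define $\partial[\alpha]=\alpha f(\alpha)-R_\alpha$ and $\partial\langle\alpha\rangle=B_\alpha-B_{\bar\alpha}$, and let $\partial_0$ send the generators to the initial forms of these elements. Consider the elements $\partial(a)b-a\partial(b)$ for homogeneous $a,b\in K$, together with
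\begin{align*}
s_\alpha&=[\alpha]f^2(\alpha)-\alpha[f(\alpha)],\\
s'_\alpha&=\langle\alpha\rangle\alpha-\alpha\langle g(\alpha)\rangle+A_{\bar\alpha}[f^{-1}(\alpha)]-[\alpha]A_{gf(\alpha)}.
\end{align*}
We claim that $\ker\partial_0$ is generated by the \emph{trivial} syzygies $\partial_0(a)b-a\partial_0(b)$, the $s_\alpha$, and the initial forms of the $s'_\alpha$. All of these lie in $\ker\partial_0$.

Let $K'$ be generated by the $[\alpha]$, and choose an arrow $\alpha_i$ starting at each edge $i$. Using the $s'_\alpha$, we can bring an element of $\ker\partial_0$ into the form $\sum_i\langle\alpha_i\rangle h_i$ modulo $K'$. The algebra $k[X]Q/\partial_0K'$ has the $g$-paths as a basis, and left multiplication by $\sum_i\partial_0\langle\alpha_i\rangle$ is injective on it. So $h_i\in\partial_0K'$, and the trivial syzygies move our element into $K'$. Finally, the syzygies of monomial relations are generated by the trivial ones and the overlaps, which here are the $s_\alpha$. This proves the claim.

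Next we compute
\[
\partial s_\alpha=\alpha R_{f(\alpha)}-R_\alpha f^2(\alpha),\qquad
\partial s'_\alpha=R_\alpha A_{gf(\alpha)}-A_{\bar\alpha}R_{f^{-1}(\alpha)}.
\]
For a corner of a triangle in $\TT$ these are $\partial\langle\alpha\rangle$ and $0$. For a monogon $\eta$ they are $\partial\langle\eta\rangle(t_\eta+v_\eta\eta)$ and $v_\eta A_{\bar\eta}\partial\langle\eta\rangle$. Otherwise both vanish. Since $\nu(F)<\kappa(F)$, the elements $s_\alpha$ and $s'_\alpha$ can thus be corrected by terms of larger weight so that they lie in $\ker\partial$. Hence every homogeneous element of $\ker\partial_0$ is the initial form of an element of $\ker\partial$.

Now let $h=\partial a\neq0$, with $a$ in the completion of $K$. If the initial form of $a$ lies in $\ker\partial_0$, then we can increase $\nu(a)$ without changing $h$. This process stops, because $\nu(a)\leq\nu(h)$. When it does, the initial form of $h$ lies in the image of $\partial_0$.
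\end{proof}

The generalised weighted surface algebras of \cite{Ei} are quotients of $\Lambda$ of dimension $\sum_pm_pn_p^2$. For hyperbolic data they are therefore equal to $\Lambda$.

\begin{lemma}\label{lemma vanishing}
Let $E$ be a hyperbolic algebra or a perturbation of one. Let $\omega$ be a weight which satisfies $\omega(F)\leq\kappa(F)$ for all faces and vanishes on perturbed monogons. Assume that every vertex $q$ is unperturbed and has $\omega(q)=1/m_q$, with at most one exception $p$. If there is an exception, assume that $\omega(p)=1$ and that no monogon is deformed or perturbed. Then every path $\pi$ which contains an $f$-turn and has $\omega(\pi)>1$ is zero in $E$.
\end{lemma}
\begin{proof}
Call such a path \emph{bad}. We show that a bad path $\pi$ is equal in $E$ to a $k[X]$-linear combination $h$ of bad paths with $\nu(h)>\nu(\pi)$. Iterating this proves the lemma.

Write $\pi=u\,\alpha f(\alpha)\,v$ and replace it by $uR_\alpha v$. This increases $\nu$. By the assumptions on $\omega$, every path occurring in $uR_\alpha v$ has $\omega$-weight at least $\omega(\pi)>1$. It remains to deal with the $g$-paths among them.

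A $g$-path around $q\neq p$ of $\omega$-weight greater than $1$ is a scalar multiple of $B_\beta v'$, where $v'$ is a path which begins with $\beta$ and has $\omega(v')>0$. If a $g$-path around $p$ occurs, then $\bar\alpha\in p$, and all paths in $uA_{\bar\alpha}v$ are $g$-paths around $p$. In this case $\omega(uD_{\bar\alpha}v)\geq\omega(\pi)>1$, so $uD_{\bar\alpha}v=C_\beta v'$ and $uA_{\bar\alpha}v=B_\beta v'$, with $v'$ as before. In both cases we replace $B_\beta v'$ by $B_{\bar\beta}v'$, which does not change $\nu$. Every path in $B_{\bar\beta}$ has $\omega$-weight at least $1$ and ends in $f^{-1}(\beta)$. So all paths in $B_{\bar\beta}v'$ are bad.
\end{proof}

\section{Reduction to ribbon graph orders}

The \emph{ribbon graph order} of $G$ is $\Omega=\widehat{kQ}/(\alpha f(\alpha)\mid\alpha\in Q_1)$, see \cite{Gn1}. It has the $g$-paths as a topological basis. The element $\sum_\alpha C_\alpha^2$ is central, and $\Omega$ is free of rank $\sum_p2n_p^2$ over the ring of power series in it \cite[Proposition~4.4]{Ei}.

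Choose signs $\eps_\alpha\in\{\pm1\}\subset\Z$ with $\eps_{\bar\alpha}=-\eps_\alpha$, and put
\[
\sigma_\alpha=\eps_\alpha\eps_{g(\alpha)}=-\eps_\alpha\eps_{f(\alpha)}.
\]
The product of the $\sigma_\alpha$ over a vertex is $1$, and the product over a triangle is $-1$.

\begin{prop}\label{prop bga}
Every Brauer graph algebra $\Lambda$ on $G$ satisfies $\Lambda\sim\Omega$.
\end{prop}
\begin{proof}
The element $y=\sum_\alpha\eps_\alpha B_\alpha$ of $\Omega$ is not a zero divisor, it satisfies $y\alpha=\sigma_\alpha\alpha y$, and $\Lambda=\Omega/(y)$. Choose integer degrees with $(-1)^{\deg\alpha}=\sigma_\alpha$ whose sum over each vertex is zero. Then Lemma~\ref{lemma signs} applies to $\Omega$ and $\Lambda$, and the claim follows from Proposition~\ref{prop reduction}(a).
\end{proof}

In characteristic different from two, the substitution $\alpha\mapsto\sigma_\alpha\alpha$ does not preserve quaternion relations. We get around this by placing a variable of odd degree in these relations.

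\begin{prop}\label{prop triangles}
Let $\TT\neq\emptyset$. Assume that no monogon is deformed and that $c_p=1$ for all $p$. Then there are multiplicities $m_p\geq3$ for which $\Lambda\sim\Omega$.
\end{prop}
\begin{proof}
Choose positive integer degrees with $(-1)^{\deg\alpha}=\sigma_\alpha$ such that all triangles in $\TT$ have the same degree $h$. This is possible since triangles are disjoint sets of arrows and their degrees are odd. Put $N=4\prod_p\deg(p)$ and $m'_p=N/\deg(p)\geq4$. Let $A'_\alpha$, $B'_\alpha$ and $R'_\alpha$ be formed with the multiplicities $m'_p$, and define
\[
\Gamma=\widehat{k[x]Q}\big/\big(\alpha f(\alpha)-xR'_\alpha,\ x(B'_\alpha-B'_{\bar\alpha})\ \big|\ \alpha\in Q_1\big).
\]
The relations are homogeneous if $x$ is given the odd degree $h-N$. Let $\sigma=(-1)^{\deg}$. Clearly $\Gamma/x\Gamma=\Omega$.

Every path containing both an $f$-turn and a $g$-turn vanishes in $\Gamma$, by the argument of \cite[Proposition~3.3]{Ei}. Namely, such a path contains an $f$-turn next to a $g$-turn. Rewriting that $f$-turn gives either zero or $x$ times a longer path of the same kind, as $A'_{\bar\alpha}$ has length at least three. It follows that $z=\sum_\alpha C_\alpha^2$ is central, that $zA'_\alpha=C_\alpha^2A'_\alpha$, and that $y=\sum_\alpha\eps_\alpha B'_\alpha$ satisfies $y\alpha=\sigma_\alpha\alpha y$. Since $xy=0$, we have $ya=\sigma(a)y$ for all $a\in\Gamma$.

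Let $\Lambda$ have multiplicities $m_p=m_p'+2$. It is hyperbolic by Lemma~\ref{lemma euler}(2). Perturb all its vertices so that $A_\alpha$ becomes $(C_\alpha^2+X)A'_\alpha$. The same argument shows that in this perturbation $z$ is central and $A_\alpha=(z+X)A'_\alpha$. So $x\mapsto X+z$ identifies $\Gamma$ with the perturbation. By Proposition~\ref{prop basis}, $\Gamma$ is an order of rank $\sum_p(m'_p+2)n_p^2$ with $\Gamma/X\Gamma=\Lambda$. In particular $\Lambda\sim\Gamma$.

On $\Gamma/x\Gamma=\Omega$ the element $X$ acts as $-z$, so $x\Gamma$ is free of rank $\rho=\sum_pm_p'n_p^2$. In $\Lambda/(y)$ we have $B'_\alpha\alpha=B'_{\bar\alpha}\alpha=0$, and hence $A_\alpha=0$. So $\Lambda/(y)$ is a quotient of the Brauer graph algebra with multiplicities $m'_p$, and $\Gamma/y\Gamma$ is generated by $\rho$ elements over $\kX$. The surjection $\Gamma/y\Gamma\to x\Gamma$ given by multiplication by $x$ is therefore bijective. Thus $\ann(x)=y\Gamma$, and this ideal has rank $\sum_p2n_p^2$. Comparing ranks again, the surjection ${}_\sigma\Omega\to y\Gamma$, $a\mapsto ya$, is an isomorphism of bimodules. Now Proposition~\ref{prop reduction}(b) and Lemma~\ref{lemma signs} give $\Gamma\sim\Omega$.
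\end{proof}

\section{Lifts at a single monogon or vertex}

We use the following notation near a folded vertex $p=\{\alpha\}$. Its triangle consists of $\alpha$, $\beta=f(\alpha)$ and $\gamma=f(\beta)$, and $q$ is the vertex containing $\beta$ and $\gamma$. The relations of this triangle are
\begin{equation}\label{eq folded}
\alpha\beta=\beta w,\qquad\gamma\alpha=w\gamma,\qquad\beta\gamma=A_\alpha,
\end{equation}
where $w$ is $c_q$ times the $g$-path of length $m_qn_q-2$ which begins with $g(\beta)$. In particular $\beta\gamma$ is a polynomial in $\alpha$, and so commutes with $\alpha$.

\begin{prop}\label{prop monogon}
Let $\Lambda$ be finite-dimensional with a deformed monogon $\eta$, and let $\Lambda'$ be obtained by setting $t_\eta=v_\eta=0$. Then $\Lambda'$ is finite-dimensional and $\Lambda\sim\Lambda'$.
\end{prop}
\begin{proof}
The algebra $\Lambda'$ has a face of infinite capacity, so it is hyperbolic. Let $\Gamma$ be its perturbation at $\eta$. Thus $\eta^2=Xe_i$ in $\Gamma$, where $i$ is the edge of $\eta$. Put $\delta=\bar\eta=g(\eta)$.

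Let $\ell$ be the sum of one element from each pair $\{B_\alpha,B_{\bar\alpha}\}$. It is central in $\Lambda$ and in $\Gamma$, because $B_\alpha\alpha=\alpha B_{g(\alpha)}$. We shall find a linear combination $a$ of paths of positive length which is central in both algebras and satisfies $ae_i=A_\delta$. Then $z=t_\eta a+v_\eta\ell$ is central in both, and $X\mapsto z$ induces an isomorphism $\Gamma/(X-z)\cong\Lambda$. The claim then follows from Corollary~\ref{cor exchange}.

Suppose first that $\sum_q1/m_q\leq\kappa(G)-1/3$, where capacities refer to $\Lambda$. Then $\Lambda$ is hyperbolic, and we take $a=A_\delta$. We have $a\eta=B_\delta=B_\eta=\eta a$. The other arrows starting or ending at $i$ are $\delta$ and $f^{-1}(\delta)$, and they are not loops. For the weight in Lemma~\ref{lemma weights}(2), the path $a$ has weight $1$. So $a\delta=0=f^{-1}(\delta)a$ in both algebras, by Lemma~\ref{lemma vanishing}.

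Otherwise $|\TT|<|G_0|$ and $\kappa(G)<\infty$. By Lemma~\ref{lemma euler}(2), $G$ consists of a folded vertex and a vertex $q$ of valency three, and we must have $m_q=1$. The arrows are $\alpha,\beta,\gamma,\eta$, and $A_\delta=c_q\gamma\beta$. Take $a=c_q(\gamma\beta+\beta\gamma)$. It clearly commutes with $\beta$ and $\gamma$. It commutes with $\eta$ as before, and with $\alpha$ by \eqref{eq folded}.
\end{proof}

\begin{prop}\label{prop vertex}
Let $\Lambda$ be finite-dimensional without deformed monogons, and let $m_p\geq2$. Let $\Lambda'$ be obtained by replacing $(m_p,c_p)$ by any pair $(m'_p,c'_p)$ with $m'_p\geq3$. Then $\Lambda'$ is finite-dimensional and $\Lambda\sim\Lambda'$.
\end{prop}
\begin{proof}
When $G$ has valencies $(2,2,2)$ and both faces lie in $\TT$, we call its vertices $p,q,r$ and its edges $1=pq$, $2=pr$ and $3=qr$, and we write $\gamma_{ij}$ for the arrow from $i$ to $j$.

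Suppose first that we are in this case and $m_q=m_r=1$. Then $c_qc_r\gamma_{13}=\gamma_{12}\gamma_{21}\gamma_{13}$, so $\gamma_{13}=0$. Likewise all arrows at the edge $3$ vanish. The remaining relations say that paths of length $2m_p-1$ vanish. So $\Lambda$ is the product of $k$ and the Brauer graph algebra of a line with multiplicities $(1,m_p-1,1)$. The same holds for $\Lambda'$ with $m'_p$ in place of $m_p$, and Proposition~\ref{prop bga} applies.

In all other cases $\Lambda'$ is hyperbolic, by Lemma~\ref{lemma euler}(2) and because $1+\frac12+\frac13<2$. Let $\Gamma$ be its perturbation with $A_\alpha=(c'_pC_\alpha^{m'_p-1}+X)D_\alpha$ for $\alpha\in p$. We shall find a linear combination $z$ of paths of positive length such that, in both $\Lambda$ and $\Gamma$,
\begin{equation}\label{eq central}
\text{$z$ is central}\qquad\text{and}\qquad zD_\alpha=C_\alpha D_\alpha\quad\text{for all }\alpha\in p.
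\end{equation}
Then $z^jD_\alpha=C_\alpha^jD_\alpha$ for all $j$. Hence the identity on paths induces an isomorphism
\[
\Lambda\cong\Gamma\big/\big(X+c'_pz^{m'_p-1}-c_pz^{m_p-1}\big),
\]
whose inverse sends $X$ to $c_pz^{m_p-1}-c'_pz^{m'_p-1}$. The claim then follows from Corollary~\ref{cor exchange}.

Assume that $1+\sum_{q\neq p}1/m_q\leq\kappa(G)$. Then $\Lambda$ is hyperbolic, and Lemma~\ref{lemma vanishing} applies to $\Lambda$ and $\Gamma$ with the weight from Lemma~\ref{lemma weights}(3).
\begin{enumerate}
\item If $p$ is not folded, take $z=\sum_{\alpha\in p}C_\alpha$. For $\alpha\in p$ the paths $C_\alpha\bar\alpha$ and $f^{-1}(\alpha)C_\alpha$ contain an $f$-turn and have weight greater than $1$, so they vanish. Together with $C_\alpha\alpha=\alpha C_{g(\alpha)}$ this gives \eqref{eq central}.
\item If $p=\{\alpha\}$ is folded, take $z=\alpha+w$. It commutes with $\alpha$, $\beta$ and $\gamma$ by \eqref{eq folded}. The only other arrows to consider are $\delta=g(\beta)$ and $\delta'=f^{-1}(\delta)$. The path $w$ begins with $\delta$, ends with $\delta'$ and has weight $1$. So $w\delta=0=\delta'w$, and \eqref{eq central} follows.
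\end{enumerate}
If the inequality fails, then by Lemma~\ref{lemma euler}(2) the graph has three vertices and two faces, both in $\TT$, and exactly one vertex $q$ has $m_q=1$.
\begin{enumerate}
\item[(3)] For valencies $(4,1,1)$, the vertex $q$ has valency four and $p$ is folded. In the notation of (2) we have $w=c_q\delta\delta'$. Take $z=\alpha+c_q(\delta\delta'+\delta'\delta)$. It commutes with $\alpha$, $\beta$ and $\gamma$ as before, and clearly with $\delta$ and $\delta'$. It commutes with the remaining loop by \eqref{eq folded} for the other folded vertex.
\item[(4)] For valencies $(2,2,2)$, put $\varphi=c_r(\gamma_{32}\gamma_{23})^{m_r-1}$. Both algebras satisfy
\[
\gamma_{12}\gamma_{23}=c_q\gamma_{13},\quad\gamma_{32}\gamma_{21}=c_q\gamma_{31},\quad
\gamma_{21}\gamma_{13}=\gamma_{23}\varphi,\quad\gamma_{31}\gamma_{12}=\varphi\gamma_{32}.
\]
Take $z=\gamma_{12}\gamma_{21}+\gamma_{21}\gamma_{12}+c_q\varphi$. It commutes with $\gamma_{12}$ and $\gamma_{21}$. Also $z\gamma_{23}=c_q\gamma_{23}\varphi=\gamma_{23}z$ and $\gamma_{32}z=c_q\varphi\gamma_{32}=z\gamma_{32}$. These four arrows generate the other two.
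\end{enumerate}
In (3) and (4) the second condition in \eqref{eq central} is immediate.
\end{proof}

\section{Bijections of silting complexes}

\begin{proof}[Proof of Theorem~\ref{thm A}]
By Proposition~\ref{prop monogon} we may assume that neither algebra has a deformed monogon. If $\TT=\emptyset$, then $\Lambda\sim\Omega$ by Proposition~\ref{prop bga}. If $\TT\neq\emptyset$ and $\MM=\emptyset$, then Proposition~\ref{prop vertex} allows us to pass, one vertex at a time, to the data of Proposition~\ref{prop triangles}. So again $\Lambda\sim\Omega$. This proves the theorem when $\TT\times\MM$ is empty.

Otherwise $\TT=\TT'$ and $\MM=\MM'$. By Proposition~\ref{prop vertex} we may assume that $(m_p,c_p)=(m'_p,c'_p)=(3,1)$ for all $p\notin\MM$. If the scalars agree on $\MM$, then the two algebras are now equal.

Finally let $k$ be algebraically closed. We show that all $c_p$ can be made equal to $1$ by rescaling each arrow $\alpha$ by some $\lambda_\alpha\in k^\times$. Write $\lambda_p$ and $\lambda_F$ for the products of these scalars over a vertex and over a face. We need $c_p\lambda_p^{m_p}=\mu=\lambda_\Delta$ for all $p$, all $\Delta\in\TT$ and some $\mu\in k^\times$. The incidence graph of vertices and faces is connected, so the $\lambda_p$ and $\lambda_F$ can be prescribed freely subject to $\prod_p\lambda_p=\prod_F\lambda_F$. If some face is not in $\TT$, this is no restriction. Otherwise put $\mu=\theta^3$ and $\lambda_p=c_p^{-1}\theta^{3/m_p}$. The condition becomes
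\[
\theta^{\,3(\sum_p1/m_p-|\TT|)}=\textstyle\prod_pc_p,
\]
which has a solution if $\sum_p1/m_p\neq|\TT|$. As all $m_p$ lie in $\{1,3\}$, formula \eqref{eq euler} shows that equality occurs only for the sphere with four vertices of multiplicity one.
\end{proof}

Theorem~\ref{thm B} follows from the next proposition, because in a graph without loops every triangle has three distinct vertices.

\begin{prop}\label{prop converse}
Let $\Lambda\sim\Lambda'$ be hyperbolic, with the same Brauer graph. Let $\Delta$ be a triangle with three distinct vertices and let $p$ be any vertex. If $(\Delta,p)$ lies in $\TT\times\MM$, then it lies in $\TT'\times\MM'$.
\end{prop}
\begin{proof}
Put $t=1$ if $\Delta\in\TT$ and $t=0$ otherwise, so that $(\Delta,p)\in\TT\times\MM$ if and only if $m_p=t$. We characterise this condition by a property which silting correspondences preserve.

We use Proposition~\ref{prop basis} throughout. If the edges $i$ and $j$ are disjoint, then $e_i\Lambda e_j=0$. If they are not loops and share exactly one vertex $q$, then $e_i\Lambda e_j$ has the basis $C^s\pi$ for $0\leq s<m_q$. Here $\pi$ is the shortest $g$-path from $i$ to $j$, and $C$ is the cycle around $q$. We also use the following fact from the proof of \cite[Theorem~2.31]{AI}: if $V\oplus V'$ is pre-silting, then so is the sum of $V'$ and the cone of a left $\add V'$-approximation of $V$.

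Choose a shortest walk $l_1,\dots,l_r$ in $G$ from a vertex $a$ of $\Delta$ to $p$. Label the edges of $\Delta$ so that its corners are $\alpha_1\colon1\to2$, $\alpha_2\colon2\to3$ and $\alpha_3\colon3\to1$, with $\alpha_3\in a$. Then $A=A_{\bar\alpha_1}$ is a multiple of the longest standard path from $1$ to $3$, and $\alpha_1\alpha_2=tA$. Hence
\begin{equation}\label{eq product}
e_1\Lambda e_2\Lambda e_3=k\cdot tA .
\end{equation}

Suppose that $r=0$, that is, $p=a$. For any complex $Y=(P_2\to P_3)$ in degrees $0$ and $1$ we have $\dim\Hom(P_1,Y[1])\geq m_p-t$ by \eqref{eq product}. If the differential is $\alpha_2$, then equality holds and $Y$ is pre-silting. So $m_p=t$ if and only if some pre-silting complex $Y$ with these terms satisfies $P_1\geq Y$.

Now let $r\geq1$ and put $l=l_1$. Let $U=(P_{l_1}\to\dots\to P_{l_r})$, in degrees $0,\dots,r-1$, have the shortest $g$-paths as differentials. We claim that
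\begin{equation}\label{eq U}
\Hom(U,U[i])=0\ \text{ for } i\neq0,\qquad\dim\End(U)=m_a+m_p,
\end{equation}
and that the powers $C,\dots,C^{m_a}$ of the cycle around $a$ at $l$ define non-zero endomorphisms of $U$. For $r=1$ this is clear. For $r\geq2$, the standard basis shows that $\Hom^\bullet(P_{l_j},U)$ is exact for $1<j<r$. For $j=1$ its cohomology lies in degree $0$ and has basis $C,\dots,C^{m_a}$. For $j=r$ it lies in degree $r-1$ and has dimension $m_p$. Filtering $U$ by its terms proves the claim. Note also that $l$ meets the edges $1$ and $3$ only in $a$, and that there are no other incidences between the $l_j$ and the edges of $\Delta$. So $P_1\oplus P_2\oplus P_3\oplus U$ is pre-silting.

We show that $m_p=t$ if and only if the following holds:
\begin{enumerate}
\item[($*$)] there are pre-silting complexes $U'$ and $Y$, with the terms of $U$ and of $P_1[1]\oplus P_2\oplus U\oplus P_3[-1]$ respectively, such that $Y\geq U'[-1]$.
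\end{enumerate}
Consider any pre-silting complexes $U'$ and $Y$ with these terms. In either of them, the shortest $g$-path $P_{l_j}\to P_{l_{j+1}}$ defines a chain map of degree one. It can be null-homotopic only if this path occurs in the corresponding component of the differential, which is then this path times a unit. After changing bases we may therefore assume that $U'=U$, and that the differential of $Y$ consists of that of $U$ together with maps
\[
P_1\to P_2\to P_3\qquad\text{and}\qquad P_1\xrightarrow{\ u'\ }P_l\xrightarrow{\ w'\ }P_3 .
\]
By \eqref{eq U}, the groups $\Hom(Y,U[i])$ are the cohomology groups of
\begin{equation}\label{eq three}
e_3\Lambda e_l\xrightarrow{\ w'\cdot\ }\End(U)\xrightarrow{\ u'\cdot\ }e_1\Lambda e_l ,
\end{equation}
placed in degrees $-1,0,1$. Let $u\colon1\to l$ and $w\colon l\to3$ be the shortest $g$-paths. Let $uC^i$ and $C^jw$ be the shortest paths occurring in $u'$ and $w'$, where we take the exponent $m_a$ for the zero map. The maps in \eqref{eq three} have ranks at most $m_a-j$ and $m_a-i$. Since $Y$ is a complex, $u'w'$ lies in the space \eqref{eq product}, and so $i+j\geq m_a-t$. Hence
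\[
\dim\Hom(Y,U)\geq(m_a+m_p)-(m_a-j)-(m_a-i)\geq m_p-t .
\]
Thus ($*$) implies $m_p=t$.

Conversely let $m_p=t=1$. The map $(\alpha_1,u)\colon P_1\to P_2\oplus U$ is a left $\add(P_2\oplus P_3\oplus U)$-approximation. If $W$ is its cone, then $W\oplus P_3$ is pre-silting. Multiplication by $u$ is a bijection $e_l\Lambda e_3\to e_1\Lambda e_3$, so $\Hom(W,P_3)\cong e_2\Lambda e_3$. As an $\End(P_3)$-module this is generated by $(\alpha_2,w')$, where $uw'=-A$. The cone of this map, shifted by $[-1]$, is a pre-silting complex $Y$ with the required terms. For this $Y$, the second map in \eqref{eq three} is onto and has a one-dimensional kernel. The first map is non-zero, since $w'\alpha_3u=-c_aC^{m_a}$. So $Y\geq U[-1]$.
\end{proof}

\section{Tilting posets of blocks of dihedral, semi-dihedral and quaternion defect}

Blocks are symmetric algebras, so their silting and tilting complexes coincide. We use Holm's classification \cite{Ho1,Ho2}, which is listed for blocks in \cite[\S3]{ZZ}. Let $k$ be algebraically closed of characteristic two, and let $B$ be a tame block with defect groups of order $2^n$. Put $s=2^{n-2}$. Then either $|\IBr(B)|=1$, or $B$ is derived equivalent to an algebra of the corresponding type in the following table, for some scalars $u$ and $v$.
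\[
\begin{array}{l|c|c|c|c}
\text{algebra}&|\IBr(B)|&\text{valencies}&\text{multiplicities}&|\TT|\\ \hline
\mathcal D(2B)^{1,s}(v)&2&(3,1)&(1,s)&0\\
\mathcal{SD}(2B)_1^{1,s}(v)&2&(3,1)&(1,s)&0\\
\mathcal{SD}(2B)_2^{2,s}(v)&2&(3,1)&(2,s)&1\\
\mathcal Q(2B)_1^{2,s}(u,v)&2&(3,1)&(2,s)&1\\
\mathcal D(3K)^{s,1,1}&3&(2,2,2)&(s,1,1)&0\\
\mathcal{SD}(3K)^{s,2,1}&3&(2,2,2)&(s,2,1)&1\\
\mathcal Q(3K)^{s,2,2}&3&(2,2,2)&(s,2,2)&2
\end{array}
\]
The translation into our data is \cite[Theorem~7.2]{Ei}. We have $s\geq4$ in the third and fourth rows, and $s\geq2$ in the last. These three rows are presented in \cite{Ei} with additional zero relations, which are redundant by \cite[Proposition~3.3(2)]{Ei} since $m_pn_p\geq4$ for all $p$.

\begin{proof}[Proof of Theorem~\ref{thm C}]
If $|\IBr(B)|=1$, then $\tilt B\cong\Z$. In every row of the table except the sixth, $\TT\times\MM$ is empty. In the sixth row it is independent of $s$, and all $c_p$ equal $1$. So the conditions of the theorem are sufficient, by Theorem~\ref{thm A}.

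The lower covers of $T\in\tilt B$ are its irreducible left mutations $T_i$ \cite[Theorem~2.35]{AI}. There are $|\IBr(B)|$ of them, so the poset determines this number. It remains to distinguish $\mathcal{SD}(3K)^{s,2,1}$ from $\mathcal D(3K)^{1,1,1}$.

The algebra $\End(T)$ is $\tau$-tilting finite \cite{EJR}. By \cite{AIR,DIJ}, the interval between $T[1]$ and $T$ is therefore anti-isomorphic to the lattice of torsion-free classes of $\End(T)$-modules. Here $T_i$ corresponds to the class $\Filt(S_i)$ of modules filtered by a simple module $S_i$. For $i\neq j$ we claim that
\begin{equation}\label{eq ext}
\text{some lower cover of $T_i$ lies below $T_j$}\iff\Ext^1(S_j,S_i)=0 .
\end{equation}
The only lower cover of $T_i$ outside the interval is the second mutation at the same summand. It shares the $j$-th summand of $T$, so it does not lie below $T_j$ \cite[Proposition~2.19]{AI}. The left hand side of \eqref{eq ext} thus says that $\Filt(S_i,S_j)$ covers $\Filt(S_i)$. If $\Ext^1(S_j,S_i)=0$, this is true, as every module in the first class but not in the second has a submodule $S_j$. Otherwise the modules in $\Filt(S_i,S_j)$ without a submodule $S_j$ form a torsion-free class strictly between the two. This proves \eqref{eq ext}.

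The algebra $\mathcal D(3K)^{1,1,1}$ is the Brauer graph algebra of a triangle. All its tilting complexes arise by iterated mutation \cite{AAC,EJR}, and mutation acts on Brauer graphs by flips \cite{Ka}. The graphs which arise are the triangle and the loop with one pendant edge on either side. In both cases the Ext-quiver has an arrow $i\to j$ if and only if it has an arrow $j\to i$. So the left hand side of \eqref{eq ext} is symmetric in $i$ and $j$, for every $T$.

For $\mathcal{SD}(3K)^{s,2,1}$, consider the two arrows at the vertex of multiplicity one. They join the same two edges in opposite directions. The one outside the triangle in $\TT$ is a product of two arrows, while the other does not lie in the square of the radical. So the symmetry fails when $T$ is the algebra itself, and the two posets are not isomorphic.
\end{proof}

\end{document}
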